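\documentclass[12pt,british]{article}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Sp}[1]{\mathbb S^{#1}}
\newcommand{\CP}[1]{\mathbb CP^{#1}}
\newcommand{\HP}{\mathbb HP^{\infty}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Tor}{\operatorname{Tor}}
\renewcommand{\to}{\longrightarrow}

\begin{document}

\title{The homotopy fibre of the inclusion $F_n(M)\hookrightarrow\prod_1^n M$ for an arbitrary manifold $M$ and inertness of the top cell}
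\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{Let $M$ be a connected manifold of dimension $d\geq 2$, and let $I_n$ be the homotopy fibre of the inclusion of its $n$th configuration space in $\prod_1^n M$. For the $2$-sphere and the real projective plane, Gon\c calves and Guaschi decomposed $I_n$ as the product of a finite complex and loop spaces of spheres. We study $I_n$ for every $M$. We first determine the homotopy type of its suspension. If $d\geq 3$, we then show that, after inverting finitely many primes, $I_n$ is either a product of the above form or a twisted product of wedges of copies of $\Sigma^{d-1}(\Omega M_+)$, according to the rational cohomology of the universal covering. It suffices to invert the primes smaller than $(d-1)/2$ and those that divide the torsion of the loop space homology in degrees at most $d-3$, and the bound $(d-1)/2$ is sharp. Integrally, a product decomposition forces the universal covering to have the cohomology ring of a sphere or a projective space. The proofs rest on two extensions of the theorem of Halperin and Lemaire on the top cell of a simply connected closed manifold: it holds in loop space homology over every field, and it holds up to homotopy at all but finitely many primes.}
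\end{abstract}

\section{Introduction}

Let $M$ be a connected topological manifold without boundary of dimension $d\geq 2$, let $\wt M$ be its universal covering, and let $n\geq 2$. The \emph{$n$th configuration space} $F_n(M)$ consists of the $n$-tuples of pairwise distinct points of $M$. We write $\iota_n\colon F_n(M)\to\prod_1^n M$ for the inclusion, $I_n$ for its homotopy fibre, and $\partial_n\colon\prod_1^n\Omega M\to I_n$ for the boundary map. For $M=\Sp2$ (resp.\ $\mathbb RP^2$), Gon\c calves and Guaschi~\cite[Theorem~1]{GG} proved that:
\begin{equation}\label{eq:product}
I_n\simeq K_n\times\Omega\Bigl(\prod_1^{n-1}\Sp N\Bigr),
\end{equation}
where $N=2$ and $K_n$ is a configuration space of the disc (resp.\ an orbit configuration space of the cylinder). With Golasi\'nski~\cite{GGG}, they obtained a decomposition of the same form for orbit spaces of free, tame actions of compact Lie groups on $\Sp N$, and they treated the case where $\wt M$ is contractible, which includes the remaining surfaces.

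Our purpose is to describe $I_n$ for all manifolds, and to decide how far~\eqref{eq:product} extends. Let $L=\Sigma^{d-1}(\Omega M_+)$, where $+$ denotes a disjoint basepoint, and let $L_k$ be the wedge of $k$ copies of $L$. We say that $I_n$ is a \emph{twisted product} of $L_1,\ldots,L_{n-1}$ if for all $1\leq k<n$, the fibration $I_{k+1}\to I_k$ that forgets the last point has a homotopy section, and its fibre has the homotopy type of $L_k$. Since $I_1$ is contractible, this implies that:
\begin{equation}\label{eq:loops}
I_2\simeq\Sigma^{d-1}(\Omega M_+)\quad\text{and}\quad\Omega I_n\simeq\prod_{k=1}^{n-1}\Omega L_k.
\end{equation}
An algebra is \emph{monogenic} if it is generated by one element. The following theorem is our main result.

\begin{thm}\label{th:main}
Let $M$ be a connected manifold of dimension $d\geq2$, and let $n\geq 2$.
\begin{enumerate}[(a)]
\item There is a homotopy equivalence $\Sigma I_n\simeq\Sigma(L_1\times\cdots\times L_{n-1})$.
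\item If $d\geq 3$ and $\wt M$ is not compact, then $I_n$ is a twisted product of $L_1,\ldots,L_{n-1}$, and $\partial_n$ is null homotopic.
\item Suppose that $d\geq3$ and that $\wt M$ is compact. Let $p\geq (d-1)/2$ be a prime such that $H_i(\Omega\wt M;\Z)$ has no $p$-torsion for $i\leq d-3$. After localisation at $p$:
\begin{enumerate}[(i)]
\item if $H^*(\wt M;\Q)$ is monogenic, then~\eqref{eq:product} holds for some $N\geq d$ and some space $K_n$ with finitely generated homology.
\item otherwise, $I_n$ is a twisted product of $L_1,\ldots,L_{n-1}$, and $\partial_n$ is null homotopic.
\end{enumerate}
\item The inequality in~(c) is sharp. For every prime $p$, there is a simply connected closed manifold $M$ of dimension $2p+2$ such that $H^*(M;\Q)$ is not monogenic, $H_*(\Omega M;\Z)$ is torsion free, and $\partial_n$ is not null homotopic at $p$.
\end{enumerate}
\end{thm}

For a given $M$, all but finitely many primes satisfy the hypotheses of~(c). Parts~(a) and~(b) are elementary, and are proved in Section~\ref{sec:susp}. The stable summands of~(a) occur as layers in Arone's study of the Taylor tower of $\Sigma^\infty I_n$ for stably parallelisable manifolds~\cite{Ar}, and loop space decompositions of the configuration spaces of punctured manifolds go back to Cohen and Gitler~\cite{CG}. The main work lies in part~(c)(ii). It yields the following counterpart of~\cite[Corollary~2]{GG}.

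\begin{cor}\label{cor:les}
Under the hypotheses of Theorem~\ref{th:main}(b) (resp.\ of Theorem~\ref{th:main}(c)(ii), and after localisation at $p$), there is a split short exact sequence for all $j\geq2$:
\begin{equation*}
0\to\bigoplus_{k=1}^{n-1}\pi_j(L_k)\to\pi_j(F_n(M))\xrightarrow{(\iota_n)_{\#j}}\prod_1^n\pi_j(M)\to0.
\end{equation*}
\end{cor}

The next result shows that, without localisation, the phenomenon found in~\cite{GG} is confined to manifolds that resemble spheres and projective spaces.

\begin{thm}\label{th:product}
Let $M$ be a connected manifold of dimension $d\geq 2$, and let $n\geq2$.
\begin{enumerate}[(a)]
\item If $\Omega\Sp N$ is a homotopy retract of $I_n$ for some $N\geq2$, then $\wt M$ is compact, and its integral cohomology ring is that of a sphere or of a complex, quaternionic or Cayley projective space.
\item If $\wt M$ is compact and has the integral cohomology ring of a sphere or of a complex projective space, then~\eqref{eq:product} holds for some $N\geq d$ and some space $K_n$ with finitely generated homology.
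\end{enumerate}
\end{thm}

Both theorems depend on the behaviour of the top cell. Let $X$ be a simply connected closed manifold or Poincar\'e complex, and let $\ol X$ be the complement of its top cell. We call $X$ \emph{inert} (resp.\ \emph{inert at $p$}) if $\Omega\ol X\to\Omega X$ has a right homotopy inverse (resp.\ after localisation at $p$). If $\K$ is a field, we call $X$ \emph{$\K$-inert} if this map is surjective in homology with coefficients in $\K$. Halperin and Lemaire~\cite{HL} proved that $X$ is $\Q$-inert unless $H^*(X;\Q)$ is monogenic. F\'elix and Tanr\'e~\cite{FT} extended this to manifolds and fields of sufficiently large characteristic. In Section~\ref{sec:homology}, we remove the restriction on the characteristic, and we deduce Theorem~\ref{th:product}.

\begin{thm}\label{th:fields}
Let $M$ be a simply connected closed manifold, and let $\K$ be any field. If $H^*(M;\K)$ is not monogenic, then $M$ is $\K$-inert.
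\end{thm}

Inertness at $p$ is a stronger property. Suppose that $X$ has dimension $d$, and that its first non-zero homotopy group is in degree $r<d$. If $r$ is odd and this group is infinite, Theriault~\cite[Theorem~6.3]{Th} showed that $X$ is inert at $p$ whenever $2p>d-r+3$. For $r$ even, Basu, Chenery, Huang, Stanton and Theriault~\cite[Theorem~1.1]{BCHST} proved local inertness under homological conditions that force $X$ to have rational homotopy in an odd degree less than $2r$, with a bound on the primes that grows with the Betti numbers. Further criteria may be found in~\cite{Hu}. In Section~\ref{sec:local}, we treat every non-monogenic $X$, with a bound that does not involve the Betti numbers.

\begin{thm}\label{th:inert}
Let $p$ be a prime, and let $r\geq2$, where $r=2$ if $p\leq3$. Let $X$ be an $(r-1)$-connected Poincar\'e complex of dimension $d\leq 2r+2p-3$ whose rational cohomology is not monogenic. Let $q$ be the least odd integer for which $\pi_q(X)\otimes\Q\neq0$, so $q<d$ by Lemma~\ref{lem:q}. If $H_i(\Omega X;\Z)$ has no $p$-torsion for $i\leq q-2$, then $X$ is inert at $p$.
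\end{thm}

In particular, \emph{a simply connected Poincar\'e complex whose rational cohomology is not monogenic is inert at all but finitely many primes}. We end Section~\ref{sec:local} by completing the proof of Theorem~\ref{th:main}, and by showing that the bound on $d$ in Theorem~\ref{th:inert} cannot be improved for $r=2$ or $r=3$.

Three points remain open. We do not know whether the torsion hypothesis of Theorem~\ref{th:main}(c)(ii) is needed. For $n\geq3$, we do not identify the twisting of the twisted product, which is already non-trivial in general for $M=\mathbb R^d$. Finally, Theorem~\ref{th:product} does not decide which manifolds with the cohomology of a quaternionic or Cayley projective space satisfy~\eqref{eq:product} integrally.

\section{The suspension and the loop space of $I_n$}\label{sec:susp}

\subsection{Generalities and notation}

We replace spaces by CW-complexes whenever this is convenient, and all paths and loops are Moore paths. Fix distinct points $w_1,\ldots,w_n$ of $M$. We take $I_n$ to be the space of $n$-tuples of paths $(\gamma_1,\ldots,\gamma_n)$ such that $\gamma_i$ ends at $w_i$ and the initial points are pairwise distinct. The monoid $\prod_i\Omega(M,w_i)$ acts on $I_n$ on the right, and $\partial_n$ is the orbit map of the tuple of constant paths. If $d\geq3$, then $I_n$ is simply connected, and it is also the homotopy fibre of the map of universal coverings induced by $\iota_n$. Localisation is applied to these spaces, and to each component of $\Omega M$.

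Let $w\in M$, let $G=\Omega(M,w)$, and let $P$ be the contractible space of paths that end at $w$. If $Q$ is a non-empty finite subset of $M\setminus\{w\}$, let $W(Q)\subset P$ consist of the paths that start outside $Q$. This is the homotopy fibre of $M\setminus Q\to M$, and $G$ acts on it. If $Q$ is a single point, we write $W$ for $W(Q)$, and $\partial\colon G\to W$ for the boundary map.

\begin{lem}\label{lem:W}
The space $W(Q)$ is $(d-2)$-connected, and $\Sigma W(Q)\simeq\bigvee_Q\Sigma L$. The $H_*(G)$-module $\wt H_*(W(Q))$ is free on classes $\sigma_x$, $x\in Q$, that are represented by maps $\Sp{d-1}\to W(Q)$. The inclusions induce an isomorphism $\wt H_*(W(Q))\cong\bigoplus_{x\in Q}\wt H_*(W(\{x\}))$.
\end{lem}

\begin{proof}
Choose disjoint closed discs $D_x$ centred at the points of $Q$. Up to homotopy, $M$ is obtained from $M\setminus Q$ by attaching these discs, which gives the connectivity. A section of $P\to M$ over $D_x$ and the action of $G$ define a fibre homotopy equivalence $D_x\times G\to P|_{D_x}$. The cofibre of $W(Q)\to P$ is therefore $\bigvee_x(D_x\times G)/(\partial D_x\times G)=\bigvee_Q\Sigma L$. Since $P$ is contractible, the other statements follow, $\sigma_x$ being the class of the restriction of the section to $\partial D_x$.
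\end{proof}

By~\cite{FN}, forgetting the last path defines a fibration $I_{k+1}\to I_k$. Its fibre is $W(Q_k)$, where $Q_k=\{w_1,\ldots,w_k\}$ and $w=w_{k+1}$. In particular, $I_2\simeq W$. Similarly, $I_n$ is homotopy equivalent to the fibre $I_n'$ of $I_n\to I_1$ over the constant path. As in~\cite{GG}, $I_n'$ is the homotopy fibre of $F_{n-1}(M\setminus\{w_1\})\to\prod_1^{n-1}M$.

\begin{lem}\label{lem:section}
The fibration $I_{k+1}\to I_k$ has a homotopy section.
\end{lem}

\begin{proof}
We give a section of $I'_{k+1}\to I'_k$. Choose a chart centred at $w_1$, a unit vector $v$, and a path from $v$ to $w_{k+1}$. Given an element of $I_k'$, let $\varepsilon$ be the minimum of $1$ and of the norms of those of $\gamma_2(0),\ldots,\gamma_k(0)$ that lie in the chart. We adjoin the path that runs straight from $\varepsilon v/2$ to $v$ and then follows the chosen path.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(a) and~(b)}

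\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
For $i<j$, let $\pi_{i,j}\colon I_n\to I_2$ be the map that retains $\gamma_i$ and $\gamma_j$. The choice of basepoints is immaterial because $F_2(M)$ is connected. Take coefficients in a field $\K$. The augmentation and the maps $\pi_{1,k+1},\ldots,\pi_{k,k+1}$ define a linear map from $H_*(I_{k+1})$ to $V_k=\K\oplus\bigoplus_1^k\wt H_*(I_2)$. By Lemma~\ref{lem:W}, it restricts to an isomorphism on the homology of the fibre $W(Q_k)$. The homological Leray--Hirsch theorem then shows that the diagonal induces an isomorphism $H_*(I_{k+1})\to H_*(I_k)\otimes V_k$.

Let $T$ range over the non-empty sets of pairs $(i,j)$, $1\leq i<j\leq n$, in which no value of $j$ is repeated. By induction, the maps $(\pi_{i,j})_{(i,j)\in T}$ induce an isomorphism:
\begin{equation}\label{eq:LH}
\wt H_*(I_n)\to\bigoplus_T\wt H_*\Bigl(\bigwedge_T I_2\Bigr).
\end{equation}
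The sum of their suspensions is a map $\Sigma I_n\to\bigvee_T\Sigma\bigwedge_TI_2$ between simply connected spaces that is an isomorphism in homology over every field. So it is a homotopy equivalence. Since $\Sigma I_2\simeq\Sigma L$, the target is $\bigvee_T\Sigma\bigwedge_TL$, which is the usual splitting of $\Sigma(L_1\times\cdots\times L_{n-1})$.
\end{proof}

For $n=2$, the first conclusion of the following proposition is the known description of the fibre of an inert cell attachment~\cite{BT}.

\begin{prop}\label{prop:twisted}
Let $d\geq3$. If $\partial\colon G\to W$ is null homotopic, then $I_n$ is a twisted product of $L_1,\ldots,L_{n-1}$, and $\partial_n$ is null homotopic. The same is true after localisation at a prime.
\end{prop}

\begin{proof}
The set $Q_k$ lies in a disc that avoids $w$. So the boundary map $G\to W(Q_k)$ factors up to homotopy through $\partial$, and is null homotopic. The classes $\sigma_x$ and the action define a map $(\bigvee_1^k\Sp{d-1})\times G\to W(Q_k)$ whose restriction to $\{*\}\times G$ is this boundary map. It thus factors through the quotient by $\{*\}\times G$, which is $L_k$. The resulting map $L_k\to W(Q_k)$ is a homology isomorphism by Lemma~\ref{lem:W}, and both spaces are simply connected. With Lemma~\ref{lem:section}, this proves the first assertion.

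By symmetry, the restriction of $\partial_n$ to each factor $\Omega M$ factors through the boundary map into $W(Q_{n-1})$, so is null homotopic. Since $\partial_n$ is an orbit map, we may remove the factors one at a time, and $\partial_n$ is null homotopic.
\end{proof}

\begin{lem}\label{lem:cover}\mbox{}
\begin{enumerate}[(a)]
\item If $\wt M$ is not compact, then $\partial$ is null homotopic.
\item If $\wt M$ is compact and inert at $p$, then $\partial$ is null homotopic at $p$.
\item If $\wt M$ is compact and $\K$-inert, then $\partial$ is zero on $\wt H_*(G;\K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\partial(gh)=\partial(g)h$ and $W$ is connected, it suffices to consider the identity component $\Omega\wt M$ of $G$. Let $\wt Q\subset\wt M$ be the preimage of the deleted point. Then $W$ is the homotopy fibre of $\wt M\setminus\wt Q\to\wt M$, and the composition $\Omega(\wt M\setminus\wt Q)\to\Omega\wt M\to W$ is null homotopic.

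Suppose that $\wt M$ is not compact. If $d=2$, it is contractible. If $d\geq3$, its cohomology vanishes in degrees at least $d$ and $W$ is $(d-2)$-connected, so $\wt M\setminus\wt Q\to\wt M$ has a homotopy section by obstruction theory. This proves~(a). If $\wt M$ is compact, then $\wt Q$ lies in a disc, so the inclusion of the complement of the top cell factors up to homotopy through $\wt M\setminus\wt Q$. This proves~(b) and~(c).
\end{proof}

Theorem~\ref{th:main}(b) follows from Lemma~\ref{lem:cover}(a) and Proposition~\ref{prop:twisted}.

\subsection{Product decompositions}

The argument of~\cite{GG,GGG} applies whenever $\wt M$ is the base of a suitable fibration of a sphere.

\begin{prop}\label{prop:sphere}
Let $\wt M$ be compact, and suppose that there is a map $f\colon\Sp N\to\wt M$ that is either a homotopy equivalence, or has homotopy fibre $\Sp{N-d}$ with $N>d$. Then~\eqref{eq:product} holds, and $K_n$ has finitely generated homology. If $d\geq 3$, the same is true after localisation at a prime.
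\end{prop}

\begin{proof}
Let $F$ be the preimage of $F_{n-1}(M\setminus\{w_1\})$ in $\prod_1^{n-1}\wt M$, and let $K_n$ be the homotopy pullback of $F$ along $\prod_1^{n-1}f$. The homology of $K_n$ is finitely generated, and $I_n\simeq I_n'$ is the homotopy fibre of $K_n\to\prod_1^{n-1}\Sp N$. Each coordinate of this map factors through the homotopy pullback of $f$ over the open manifold $\wt M\setminus\wt Q$, where $\wt Q$ is the preimage of $w_1$. The cohomology of this pullback vanishes in degrees greater than $(d-1)+(N-d)=N-1$, for all coefficients. Each coordinate is therefore null homotopic, and~\eqref{eq:product} follows.
\end{proof}

For $M=\Sp2$ or $\mathbb RP^2$ and $f$ the identity, $K_n=F$, and we recover~\cite[Theorem~1]{GG}.

\section{The boundary map in homology}\label{sec:homology}

In this section, coefficients are in a field $\K$. Until the proof of Theorem~\ref{th:product}, $M$ is a simply connected closed manifold of dimension $d\geq3$, and $A$ is the Hopf algebra $H_*(\Omega M)$. We shall see that if $M$ is not $\K$-inert, then $A$ has a long gap, and that this forces $A$ to be periodic.

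\subsection{Two algebraic lemmas}

The first lemma is a standard property of integrals in Hopf algebras.

\begin{lem}\label{lem:hopf}
Let $B$ be a connected graded Hopf algebra, and let $u\in B_s$ be a non-zero element such that $ub=0$ for all $b$ of positive degree. Then $\dim B_s=1$, and $B_i=0$ for $i>s$.
\end{lem}

\begin{proof}
Let $\chi$ be the antipode, let $b$ be homogeneous, and write $\Delta(b)=\sum b'\otimes b''$. Then $b\otimes1=\sum\Delta(b')(1\otimes\chi(b''))$, so:
\begin{equation*}
\Delta(u)(b\otimes1)=\sum\Delta(ub')(1\otimes\chi(b''))=\Delta(u)(1\otimes\chi(b)).
\end{equation*}
The component in $B_{|b|}\otimes B_s$ of the left-hand side is $\pm b\otimes u$. That of the right-hand side is zero if $|b|>s$, and is $u\otimes\chi(b)$ if $|b|=s$.
\end{proof}

\begin{lem}\label{lem:periodic}
Suppose that $\dim A_s=1$, and that $A_i=0$ for $s<i<s+d-1$. Then $A_{i+s+d-1}\cong A_i$ for all $i\geq0$. In particular, the Betti numbers of $\Omega M$ are bounded.
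\end{lem}

\begin{proof}
Let $C$ be the chain algebra of $\Omega M$, and set $m=s+d-1$. For a differential $C$-module $N$ that is bounded below, there is a spectral sequence $H_*(M)\otimes H_*(N)\Rightarrow\Tor^C(\K,N)$. Let $J\subset C$ be the submodule formed by the cycles of degree $s+1$ and all chains of higher degree, so that $H_*(J)=A_{>s}$ and $H_*(C/J)=A_{\leq s}$. The spectral sequence shows that $\Tor^C_i(\K,C/J)$ vanishes for $i>m+1$ and has dimension one for $i=m+1$. It also shows that $\Tor^C_i(\K,J)$ vanishes for $i<m$ and equals $A_m$ for $i=m$.

Now $\Tor^C_{i+1}(\K,C/J)\cong\Tor^C_i(\K,J)$ for $i\geq1$. Hence $\Tor^C(\K,J)$ has dimension one, and is concentrated in degree $m$. A cycle that generates $A_m$ thus defines a map of modules $\Sigma^mC\to J$ that is an isomorphism on $\Tor^C(\K,-)$. Its cone is acyclic, since otherwise its lowest homology group would survive in the spectral sequence.
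\end{proof}

\subsection{The two actions on $I_2$}

Let $\Gamma=\Omega(M,w_1)\times\Omega(M,w_2)$, and identify $\cA=H_*(\Gamma)$ with $A\otimes A$. For $a\in A$, we write $a_1=a\otimes1$ and $a_2=1\otimes a$. Let $\sigma$ generate $H_{d-1}(I_2)$. By Lemma~\ref{lem:W} and the symmetry between the two points:
\begin{equation}\label{eq:free}
\text{$a\longmapsto\sigma a_1$ and $a\longmapsto\sigma a_2$ are both isomorphisms from $A$ to $\wt H_*(I_2)$.}
\end{equation}
Let $\cG=\Omega F_2(M)$.

\begin{prop}\label{prop:gap}
If $H_*(\cG)\to\cA$ is not surjective, then the hypothesis of Lemma~\ref{lem:periodic} holds for some $s\geq 0$.
\end{prop}

\begin{proof}
Let $\cE$ be the space of pairs $(\lambda,\gamma)$, where $\gamma\in I_2$ and $\lambda$ is a path in $F_2(M)$ from $(w_1,w_2)$ to $\gamma(0)$. The monoid $\cG$ acts on $\cE$ on the left, and $\Gamma$ acts on the right. These actions commute, and concatenation is an equivariant homotopy equivalence $\cE\to\Gamma$. The projection $\cE\to I_2$ is a fibration with fibre $\cG$ and simply connected base. Consider its Serre spectral sequence:
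\begin{equation*}
E^2_{i,t}=H_t(\cG)\otimes H_i(I_2)\Longrightarrow\cA.
\end{equation*}
The action of a chain of $\cG$ preserves the Serre filtration of the chains of $\cE$, and the action of a chain $c$ of $\Gamma$ raises it by at most $|c|$. The induced action of $\cA$ on $E^2$ is the action on $H_*(I_2)$.

By hypothesis, $E^\infty_{i,t}\neq0$ for some $i>0$ and $t\geq0$. Fix the least $t$ for which such an $i$ exists. Then every homogeneous $x\in\cA$ has filtration at most $\nu(x)=\max(|x|-t,0)$.

\emph{We claim that for $i>0$, no non-zero differential lands in bidegree $(i,t)$.} Since $\sigma$ is spherical, $1\otimes\sigma$ is represented by a chain $\xi$ of degree $d-1$ whose boundary is $\omega e$, where $\omega$ is a cycle of $\cG$ of degree $d-2$ and $e$ is the basepoint of $\cE$. By~\eqref{eq:free}, the columns of $E^2$ of positive index are spanned by classes $y\otimes\sigma c$, where $y$ and $c$ are cycles of $\cG$ and $\Gamma$ respectively. Such a class is represented by the chain $y\xi c$, which has filtration $|c|+d-1$ and boundary $\pm y\omega ec$. We may write $ec$ as the sum of a cycle $c'$ of filtration at most $\nu(c)$ and the boundary of a chain $\eta$. The chain $y\omega\eta$ has filtration at most $|c|+1<|c|+d-1$. So for a suitable sign, $y\xi c\pm y\omega\eta$ still represents $y\otimes\sigma c$, and its boundary $\pm y\omega c'$ has filtration at most $\nu(c)$ and degree $|y|+d-2+|c|$. A non-zero differential therefore lands either in the column of index $0$, or in a row of index at least $t+d-2>t$. This proves the claim.

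Consequently, $E^\infty_{i,t}\subset E^2_{i,t}$ for $i>0$. We define a non-zero linear map:
\begin{equation*}
f\colon\cA\to H_t(\cG)\otimes\wt H_*(I_2)
\end{equation*}
by taking $f(x)$ to be the class of $x$ in $E^\infty_{|x|-t,t}$ if $|x|>t$, and to be zero otherwise. For homogeneous $x,y\in\cA$ with $|x|>0$, we have:
\begin{equation}\label{eq:linear}
f(xy)=f(x)\,y.
\end{equation}
If $|x|>t$, this is the compatibility of the spectral sequence with the action of $\cA$. If $0<|x|\leq t$, then $x$ comes from $H_*(\cG)$, so $xy$ has filtration at most $\nu(y)$, and both sides vanish.

Let $m$ be the least degree in which $f$ is non-zero. By~\eqref{eq:linear}, $f$ vanishes on the decomposable elements of degree $m$. So, exchanging the two points if necessary, $f(a_1)\neq0$ for some $a\in A_m$. For $b\in A$ with $0<|b|<m$, we obtain:
\begin{equation*}
f(a_1)\,b_2=f(a_1b_2)=\pm f(b_2a_1)=\pm f(b_2)\,a_1=0.
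\end{equation*}
Expand $f(a_1)$ in a basis of $H_t(\cG)$. By~\eqref{eq:free}, some coefficient is of the form $\sigma u_2$, where $u\in A$ is non-zero and has degree $s=m-t-d+1$. Using~\eqref{eq:free} once more, $ub=0$ whenever $0<|b|<m$. The subalgebra generated by $A_{<m}$ is a Hopf subalgebra that contains $u$, so Lemma~\ref{lem:hopf} applies to it. Thus $\dim A_s=1$, and $A_i=0$ for $s<i<m$, where $m\geq s+d-1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:fields} and~\ref{th:product}}

\begin{proof}[Proof of Theorem~\ref{th:fields}]
The hypothesis implies that $d\geq3$. In characteristic zero, the result is that of~\cite{HL}, so we may take $\K=\mathbb F_p$. A theorem of McCleary~\cite{McC} states that if the mod~$p$ cohomology of a simply connected finite complex is not monogenic, then the mod~$p$ Betti numbers of its loop space are unbounded. By Lemma~\ref{lem:periodic} and Proposition~\ref{prop:gap}, $H_*(\cG)\to A\otimes A$ is therefore surjective.

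Projection onto the second point gives a principal homotopy fibration $\Omega\ol M\to\cG\to\Omega M$ whose projection is surjective in homology. Its Serre spectral sequence collapses, so $H_*(\cG)$ is generated as an $H_*(\Omega\ol M)$-module by any lifts of the elements $b$ of a basis of $A$. We choose lifts that map to $1\otimes b$ in $A\otimes A$. If $B$ is the image of $H_*(\Omega\ol M)$ in $A$, the image of $H_*(\cG)$ is then $B\otimes A$. Hence $B=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
(a) Let $\K$ be a field, and suppose that $\wt M$ is not compact or that $H^*(\wt M;\K)$ is not monogenic. By Lemma~\ref{lem:cover} and Theorem~\ref{th:fields}, $\partial$ is zero in reduced homology. The map $\Sp{d-1}\times G\to W$ is injective in cohomology by Lemma~\ref{lem:W}. It takes the classes of positive degree into the kernel of the restriction to $\{*\}\times G$, which is an ideal of square zero. So the reduced diagonal of $H_*(I_2)=H_*(W)$ vanishes. By~\eqref{eq:LH}, $H_*(I_n)$ is a subcoalgebra of the tensor product of $\binom n2$ copies of $H_*(I_2)$. Every cup product of more than $\binom n2$ classes of positive degree of $I_n$ is thus zero. But $H^*(\Omega\Sp N)$ contains a divided power algebra, and so has non-zero products of arbitrary length.

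Hence if $\Omega\Sp N$ is a retract of $I_n$, then $\wt M$ is compact and $H^*(\wt M;\K)$ is monogenic for every $\K$. No two consecutive mod~$p$ Betti numbers of $\wt M$ are then both non-zero, so its integral homology is torsion free. It follows that $H^*(\wt M;\Z)\cong\Z[x]/(x^{h+1})$ for some $h\geq 1$. If $h\geq2$, then $|x|\in\{2,4,8\}$ by~\cite{Ad}, and $h=2$ if $|x|=8$ by~\cite[Section~4.L]{Hat}.

(b) In the first case, $\wt M$ is a homotopy sphere. In the second, the total space of the circle bundle whose Euler class generates $H^2(\wt M;\Z)$ is a homotopy sphere. The result follows from Proposition~\ref{prop:sphere}.
\end{proof}

\section{The boundary map at a prime $p$}\label{sec:local}

In Sections~\ref{sec:poincare}--\ref{sec:proofc}, spaces are localised at $p$, and coefficients are in $R=\Z_{(p)}$ unless otherwise stated. A Poincar\'e complex of dimension $e$ is a simply connected space $X$ with finitely generated homology that satisfies Poincar\'e duality in dimension $e$. We use a minimal cell structure $X=\ol X\cup_\omega D^e$. If $X$ is $(s-1)$-connected, where $2\leq s\leq e$, duality shows that $\dim\ol X\leq e-s$.

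As in~\cite{Th,BCHST}, we shall kill the even-dimensional homotopy classes using spherical fibrations, and then retract onto an odd sphere. The dimension of the resulting complex grows with the Betti numbers of $X$. Two new points keep the primes under control. We may alter $\omega$ by certain torsion classes, so that the obstruction theory takes place over $\ol X$, and we construct the retraction using one spherical fibration at a time.

\subsection{Lemmas on Poincar\'e complexes}\label{sec:poincare}

\begin{lem}\label{lem:q}
If $X$ is a Poincar\'e complex of dimension $d$ such that $H^*(X;\Q)$ is not monogenic, then $\pi_q(X)\otimes\Q\neq0$ for some odd $q<d$.
\end{lem}

\begin{proof}
Suppose not. Then the generators of degree less than $d$ of the minimal Sullivan model are even cocycles. The polynomial algebra on them maps to $H^*(X;\Q)$ bijectively in degrees less than $d$, and injectively in degree $d$. There is such a generator, since $X$ is not a rational sphere. Let $x$ be one of least degree, and let $j$ be maximal such that $j|x|\leq d$. Duality applied to $x^j$ gives $j|x|=d$. If $x'$ is another generator of degree less than $d$, duality yields a monomial of degree $d$ that is divisible by $x'$, and this contradicts $\dim H^d(X;\Q)=1$. So $H^*(X;\Q)$ is monogenic, a contradiction.
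\end{proof}

\begin{lem}\label{lem:modify}
Let $X=\ol X\cup_\omega D^e$ be a Poincar\'e complex, let $\alpha\in\pi_s(\ol X)$, where $s\geq 2$, and let $\theta\in\pi_{e-1}(\Sp s)$ have finite order. Then $X'=\ol X\cup_{\omega-\alpha\theta}D^e$ is a Poincar\'e complex, $H_*(\Omega X')\cong H_*(\Omega X)$, and if $X'$ is inert then so is $X$.
\end{lem}

\begin{proof}
The cup products into the top degree depend additively on the attaching map. The term $\alpha\theta$ could only contribute through the Hopf invariant of $\theta$, which is zero. So $X'$ satisfies duality modulo $p$, and hence over $R$.

Since $H_*(\Omega\Sp s)$ is torsion free, the adjoints of $\omega$ and $\omega-\alpha\theta$ define the same class in $H_{e-2}(\Omega\ol X)$. By~\cite{AH}, a model for the chain algebra of $\Omega X$ is obtained from one for $\Omega\ol X$ by freely adjoining a generator whose boundary is any cycle in this class. The same model thus serves for $\Omega X'$, and there is an isomorphism $H_*(\Omega X')\cong H_*(\Omega X)$ that commutes with the maps from $H_*(\Omega\ol X)$. If $\Omega X'\to\Omega\ol X$ is a homotopy section, its composition with $\Omega\ol X\to\Omega X$ induces this isomorphism, and so is a homotopy equivalence.
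\end{proof}

When $\Sp q$ is a retract of $X$ itself, the next lemma is the local form of~\cite[Theorem~1.1]{Th}. We include a short proof.

\begin{lem}\label{lem:retract}
Let $q\geq3$ be odd, and let $X$ be a $(q-1)$-connected Poincar\'e complex of dimension $e>q$. If $\Sp q$ is a homotopy retract of $\ol X$, then $X$ is inert.
\end{lem}

\begin{proof}
Let $\beta\colon\Sp q\to\ol X$ and $\rho\colon\ol X\to\Sp q$ satisfy $\rho\beta\simeq\mathrm{Id}$. By duality, $e\geq2q$, so $\rho\omega$ has finite order. By Lemma~\ref{lem:modify}, we may replace $\omega$ by $\omega-\beta\rho\omega$, and assume that $\rho$ extends over $X$. Let $F\to X$ be the homotopy fibre of $\rho$. Then $\Omega\Sp q\times\Omega F\to\Omega X$ is a homotopy equivalence, so it suffices to show that $F\to X$ factors up to homotopy through $\ol X$.

Let $y\in H^q(X)$ be the class defined by $\rho$. Then $z=y\cap[X]$ generates a direct summand of $H_{e-q}(\ol X)$. Since $\dim\ol X=e-q$, after a change of basis among the top cells of $\ol X$, we may assume that $z$ is the class of one of them. Let $X_1\subset\ol X$ be the complement of this cell, and let $F_1$ be the part of $F$ over $X_1$. The module $H_*(X,X_1)$ is free on $z$ and $[X]$, and $H_*(\Omega\Sp q)=R[v]$. In the spectral sequence $H_*(X,X_1)\otimes R[v]\Rightarrow H_*(F,F_1)$, the differential sends $[X]\otimes v^i$ to $\pm z\otimes v^{i+1}$. So $H_*(F,F_1)$ is a copy of $R$ in degree $e-q$. The obstructions to deforming $F\to X$ into $\ol X$ relative to $F_1$ lie in the groups $H^i(F,F_1;\pi_i(X,\ol X))$ with $i\geq e$, and these vanish.
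\end{proof}

The following lemma is essentially one implication of~\cite[Theorem~2.1]{BCHST}.

\begin{lem}\label{lem:fibration}
Let $X$ be an $(s-1)$-connected Poincar\'e complex of dimension $e>s$, where $s\geq 2$ is even. Let $Y\to X$ be a fibration with fibre $\Sp{s-1}$ whose Euler class takes the value $1$ on some $\alpha\in\pi_s(X)$. Then $Y$ is an $(s-1)$-connected Poincar\'e complex of dimension $e+s-1$, and $\Omega X\simeq\Sp{s-1}\times\Omega Y$. Further, $\ol Y\to X$ factors up to homotopy through $\ol X$, and if $Y$ is inert then so is $X$.
\end{lem}

\begin{proof}
The adjoint of $\alpha$ is a homotopy section of the boundary map $\Omega X\to\Sp{s-1}$. This gives the product decomposition and the connectivity of $Y$, and duality follows from the Gysin sequence. So $\dim\ol Y\leq e-1$, and both $\ol Y\to X$ and $\alpha$ may be deformed into $\ol X$. If $Y$ is inert, the equivalence $\Sp{s-1}\times\Omega Y\to\Omega X$ therefore factors through $\Omega\ol X$.
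\end{proof}

Finally, we need spaces that carry spherical fibrations. Let $Z_2=\CP\infty$ and $Z_4=\HP$. For $p$ odd and $s\geq6$ even, let $Z_s$ be the stage $J_{p-2}(\Sp s)$ of the James construction. In each case, $H^*(Z_s)$ is generated by a class $\zeta$ of degree $s$. We use the following classical facts.
\begin{enumerate}[(Z1)]
\item The map $\zeta\colon Z_s\to K(R,s)$ is $(s+2p-3)$-connected.
\item There is a fibration $\Sp{s-1}\to\wt Z_s\to Z_s$ with Euler class $\zeta$, where $\wt Z_s$ is contractible if $s\leq4$, and is $\Sp{(p-1)s-1}$ otherwise. Its boundary map $\Omega Z_s\to\Sp{s-1}$ is an isomorphism on $\pi_{s-1}$.
\end{enumerate}
Property~(Z1) holds because the first $p$-torsion of an odd sphere lies in the stem $2p-3$, and for $s\geq6$, the map $Z_s\to\Omega\Sp{s+1}$ is $((p-1)s-1)$-connected. For $s\geq6$, the map $\wt Z_s\to Z_s$ is the attaching map of the top cell of $J_{p-1}(\Sp s)$. The cohomology of the latter space is $R[\zeta]/(\zeta^p)$, and the homotopy fibre is identified by the usual Serre spectral sequence argument for a map of Hopf invariant one.

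\subsection{Proof of Theorem~\ref{th:inert}}

\begin{proof}[Proof of Theorem~\ref{th:inert}]
By Lemma~\ref{lem:q}, $q\leq d-1$. We also have $\dim\ol X\leq d-r\leq r+2p-3$. If $s$ is even and $r\leq s\leq d-2$, then $Z_s$ is defined and $\wt Z_s$ is $d$-connected. Indeed, if $s\geq6$ then $d\geq 8$, so $p\geq5$, and $(p-1)s-1\geq2r+6(p-3)-1\geq d+4$.

\medskip
\emph{Step 1: killing the homotopy groups below degree $q$.} We construct even integers $r\leq r_1\leq r_2\leq\cdots<q$ and maps $\xi_j\colon X\to Z_{r_j}$, modifying $\omega$ as in Lemma~\ref{lem:modify} along the way. Such modifications preserve the hypotheses of the theorem. Set $B_j=\prod_{i\leq j}Z_{r_i}$ and $\wt B_j=\prod_{i\leq j}\wt Z_{r_i}$. Let $E_j\to X$ be the pullback of $\wt B_j\to B_j$, so $E_0=X$. We require that each fibration $E_j\to E_{j-1}$ satisfy the hypotheses of Lemma~\ref{lem:fibration} with $s=r_j$. Let $Y_j$ be the homotopy fibre of $X\to B_j$. It is also that of $E_j\to\wt B_j$, so $\pi_i(Y_j)\cong\pi_i(E_j)$ for $i<d$.

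Suppose that $E_j$ has been constructed, and that its first non-zero homotopy group is in degree $s<q$. By Lemma~\ref{lem:fibration}, $\Omega E_j$ is a retract of $\Omega X$. So $\pi_s(E_j)=H_{s-1}(\Omega E_j)$ is free by the torsion hypothesis, and $s$ is even by the definition of $q$. Choose $\alpha\in\pi_s(Y_j)$ and a class in $H^s(Y_j)$ that takes the value $1$ on $\alpha$. This class transgresses to $H^{s+1}(B_j)=0$, so it comes from some $x\in H^s(X)$. By~(Z1), the restriction of $x$ to $\ol X$ lifts to a map $\xi\colon\ol X\to Z_s$.

Since $s\leq d-2$, we may regard $\alpha$ as an element of $\pi_s(\ol X)$, and $\xi\alpha$ generates $\pi_s(Z_s)$. By~(Z2), $\pi_{d-1}(Z_s)\cong\pi_{d-2}(\Sp{s-1})$. This group is finite, and $\xi\omega=\xi\alpha\theta$ for the suspension $\theta$ of one of its elements. Replace $\omega$ by $\omega-\alpha\theta$. Then $\xi$ extends to a map $\xi_{j+1}$ on the new complex. So do the restrictions of $\xi_1,\ldots,\xi_j$ to $\ol X$, because they annihilate $\alpha$. The parts of $E_1,\ldots,E_j$ over $\ol X$ are unchanged, and hence so are their homotopy groups and Euler classes in degrees at most $d-2$. Our requirement is thus met, with $r_{j+1}=s$.

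The total rank of the homotopy groups of $E_j$ below degree $q$ drops at each stage. So the process ends with a $(q-1)$-connected Poincar\'e complex $E=E_m$ of dimension at least $d$, and $\pi_q(E)\otimes\Q\cong\pi_q(X)\otimes\Q\neq0$. We write $B$, $\wt B$ and $Y$ for $B_m$, $\wt B_m$ and $Y_m$, and $\kappa\colon X\to B$ for $(\xi_1,\ldots,\xi_m)$.

\medskip
\emph{Step 2: a class in $H^q(E)$.} Let $K=K(R,q+1)$. Choose $\beta\in\pi_q(Y)$ and $y\in H^q(Y)$ such that $y(\beta)=1$. As $Y$ is $(q-1)$-connected, $H^q(Y)\cong H^{q+1}(B,X)$. Thus $y$ corresponds to a map $f\colon B\to K$ and a null homotopy $h$ of $f\kappa$, whose restriction to $Y$ defines the map $\pm y\colon Y\to\Omega K$. The algebra $H^*(B)$ is generated by the classes $\zeta_j$ of its factors, so $f=\sum_j\zeta_jg_j$. Each $g_j$ has positive degree, and hence:
\begin{equation}\label{eq:degree}
\text{$g_j=0$ unless $r_j\leq q+1-r$.}
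\end{equation}
Let $f_j\colon B\to K$ represent $\sum_{i\leq j}\zeta_ig_i$, where $f_0$ is constant and $f_m=f$. The class $\zeta_j$ vanishes on the pullback of $\wt Z_{r_j}$ to $B$. On this pullback, choose a homotopy $h_j$ from $f_{j-1}$ to $f_j$. If $g_j=0$, we take $f_j=f_{j-1}$ and $h_j$ constant.

All of the homotopies $h_1,\ldots,h_m,h$ pull back to $E$, and their concatenation is a map $\widehat y\colon E\to\Omega K$. The space $Y$ is the fibre of $E\to\wt B$, so on $Y$ the homotopies $h_j$ do not depend on the point. Hence $\widehat y$ restricts to $\pm y$, and $\widehat y(\beta)=\pm1$.

\medskip
\emph{Step 3: a retraction onto $\Sp q$.} Let $Z=Z_{q+1}$, which is defined because $q=3$ if $p=2$. Turn $Z\to K$ into a fibration. It is $(q+2p-2)$-connected by~(Z1). So on a complex of dimension at most $q+2p-3$, every map to $K$ lifts to $Z$, and every homotopy in $K$ lifts with prescribed ends.

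Since $\dim\ol X\leq q+2p-3$, we may lift the restriction of $f_j\kappa$ to a map $\varphi_j\colon\ol X\to Z$. We take $\varphi_0$ to be constant, and $\varphi_j=\varphi_{j-1}$ if $g_j=0$. We may also lift $h$ to a null homotopy of $\varphi_m$. Let $V_j\to\ol X$ be the pullback of $\wt Z_{r_j}$. If $g_j\neq0$, then by~\eqref{eq:degree}:
\begin{equation*}
\dim V_j\leq(d-r)+(r_j-1)\leq d-2r+q\leq q+2p-3.
\end{equation*}
So for every $j$, $h_j$ lifts on $V_j$ to a homotopy from $\varphi_{j-1}$ to $\varphi_j$.

Let $E'$ be the part of $E$ over $\ol X$. It is the fibre product of the $V_j$, so all of the lifted homotopies pull back to it. Their concatenation is a map $E'\to\Omega Z$ that lifts $\widehat y|_{E'}$. By repeated use of Lemma~\ref{lem:fibration}, $\ol E\to X$ factors through $\ol X$, so $\ol E\to E$ factors up to homotopy through $E'$. Using~(Z2), we obtain a composition:
\begin{equation*}
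\ol E\to E'\to\Omega Z\to\Sp q
\end{equation*}
that pulls a generator of $H^q(\Sp q)$ back to $\widehat y|_{\ol E}$. As $q<\dim E$, $\beta$ lifts to $\ol E$, and so $\Sp q$ is a retract of $\ol E$. Thus $E$ is inert by Lemma~\ref{lem:retract}. By Lemma~\ref{lem:fibration}, so is the modified complex $X$, and by Lemma~\ref{lem:modify}, so is the original one.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(c) and of Corollary~\ref{cor:les}}\label{sec:proofc}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Let $X=\wt M$, so $d\leq2p+1$. In case~(ii), $X$ is inert by Theorem~\ref{th:inert} with $r=2$, since $q-2\leq d-3$. The result follows from Lemma~\ref{lem:cover}(b) and Proposition~\ref{prop:twisted}.

In case~(i), it suffices to find a map $f$ as in Proposition~\ref{prop:sphere}. We use the following consequence of the torsion hypothesis: if $Y$ is simply connected, $\Omega Y$ is a retract of $\Omega X$, and the first non-zero homotopy group of $Y$ is in degree at most $d-2$, then this group is free. If $X$ is a rational sphere, it is thus $(d-2)$-connected, and $X\simeq\Sp d$ by duality.

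Otherwise, $H^*(X;\Q)$ is generated by a class of even degree $s\leq d/2$, and the rational homotopy of $X$ lies in degrees $s$ and $N=d+s-1$. So $X$ is $(s-1)$-connected and $\pi_s(X)\cong R$. A generator of $H^s(X)$ lifts to $Z_s$. This is clear if $s=2$, and if $s\geq4$, it follows from~(Z1) because $p\geq 5$ and $d\leq s+2p-3$. Let $Y\to X$ be the pullback of $\wt Z_s$. By Lemma~\ref{lem:fibration}, $Y$ is a Poincar\'e complex of dimension $N$, and its rational homotopy lies in degree $N$. So it is $(d-2)$-connected. Since $N\leq2d-3$, duality implies that $Y\simeq\Sp N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:les}]
A null homotopy of $\partial_n$ gives a homotopy section of $\Omega\iota_n$ over the identity component. The long exact sequence in homotopy of $\iota_n$ thus breaks up into split short exact sequences, and $\pi_j(I_n)$ is given by~\eqref{eq:loops}.
\end{proof}

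\subsection{Proof of Theorem~\ref{th:main}(d)}

The examples generalise $SU(3)$, which was observed not to be inert in~\cite[Section~1]{BCHST}. If $p=2$, $\mathcal P^1$ will mean $Sq^2$.

\begin{lem}\label{lem:example}
Let $E\to\Sp{2p+1}$ be a principal $\Sp3$-bundle whose class in $\pi_{2p}(\Sp3)$ has non-zero $p$-component. Then $E$ is not inert at $p$.
\end{lem}

\begin{proof}
Take coefficients in $\mathbb F_p$. The complex $\ol E$ has cells in dimensions $0$, $3$ and $2p+1$, and the last two are linked by $\mathcal P^1$. By~\cite{AH}, $H_*(\Omega\ol E)$ is the tensor algebra on classes $a$ and $b$ of degrees $2$ and $2p$. The dual operation $\mathcal P^1_*$ is a derivation. We have $\mathcal P^1_*a=0$ and, after rescaling, $\mathcal P^1_*b=a$.

Looping the action $E\times\Sp3\to E$ shows that $a$ is central in $H_*(\Omega E)$, so $\mathcal P^1_*(b^p)=pab^{p-1}=0$ there. A homotopy section of $\Omega\ol E\to\Omega E$ would send $b^p$ to a class $z$ for which $\mathcal P^1_*z=0$. Projecting to $H_*(\Omega\Sp{2p+1})$, we see that the word $b^p$ has coefficient $1$ in $z$. But then the part of $\mathcal P_*^1z$ formed by the words that contain exactly one $a$ is $\sum_{i=0}^{p-1}b^iab^{p-1-i}\neq0$, a contradiction.
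\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
We first find a bundle $E$ as in Lemma~\ref{lem:example} on which the torus $T^2$ acts freely. If $p=2$, take $E=SU(3)$.

Let $p$ be odd, and let $x$ generate $H^2(\CP\infty;\Z)$. Choose a map $\CP2\to\Sp4\subset\HP$ that pulls $c_2$ back to $\lambda x^2$, where $-\lambda$ is a quadratic non-residue modulo $p$. The successive obstructions to extending it over $\CP p$ lie in the groups $\pi_{2i}(\Sp3)$, $2\leq i<p$, whose orders are finite and prime to $p$. Each is removed by precomposing with a self-map that multiplies $x$ by a suitable integer prime to $p$, and this multiplies $\lambda$ by a square. We obtain an $SU(2)$-bundle $V$ over $\CP p$ such that $c_2(V)=\lambda x^2$, where $-\lambda$ is still a non-residue.

In $H^*(\HP;\mathbb F_p)$, we have $\mathcal P^1c_2=2c_2(-c_2)^{(p-1)/2}$. If the classifying map of $V$ extended over $\CP{p+1}$ at $p$, this would give $2\lambda x^{p+1}=-2\lambda x^{p+1}$, which is false. So the pullback $E$ of $V$ to $\Sp{2p+1}$ is as in Lemma~\ref{lem:example}. The Hopf action and a circle subgroup of $SU(2)$ define a free action of $T^2$ on $E$.

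For every $p$, let $M=E/T^2$. It is simply connected, has dimension $2p+2$, and has second Betti number $2$. The homology of $\Omega M\simeq T^2\times\Omega E$ is torsion free, since that of $\Omega\Sp3$ and of $\Omega\Sp{2p+1}$ is free and lies in even degrees. If $\partial_n$ were null homotopic at $p$, then projecting to $I_2\simeq W$, so would be $\partial$, and $M$ would be inert at $p$. Pulling back along $E\to M$, the inclusion in $E$ of the complement of one orbit would have a right homotopy inverse at $p$ after looping. This inclusion factors through the complement of a point, which contradicts Lemma~\ref{lem:example}.
\end{proof}

\begin{rem}
The manifolds $M$ and $E$ are $(r-1)$-connected and have dimension $2r+2p-2$, for $r=2$ and $r=3$ respectively. So the bound $d\leq2r+2p-3$ of Theorem~\ref{th:inert} is sharp for these values of $r$. By Theorem~\ref{th:fields}, both manifolds are nevertheless $\K$-inert for every field $\K$.
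\end{rem}

\end{document}
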